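\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{teo}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[subsection]{Definition}
\numberwithin{equation}{subsection}

\newcommand{\mN}{\mathbb N}\newcommand{\mZ}{\mathbb Z}\newcommand{\mQ}{\mathbb Q}
\newcommand{\mK}{\mathbb K}\newcommand{\uK}{\underline{\mathbb K}}
\newcommand{\co}{\mathscr O}\newcommand{\cA}{\mathscr A}\newcommand{\cC}{\mathscr C}
\newcommand{\cD}{\mathscr D}\newcommand{\cE}{\mathscr E}\newcommand{\cF}{\mathscr F}
\newcommand{\cH}{\mathscr H}\newcommand{\cL}{\mathscr L}\newcommand{\cM}{\mathscr M}
\newcommand{\cN}{\mathscr N}
\newcommand{\oB}{{\overline{\mathscr B}}}
\newcommand{\bB}{{\breve{\overline{\mathscr B}}}}
\newcommand{\bC}{{\breve{\mathscr C}}}
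\newcommand{\bT}{{\breve\Theta}}\newcommand{\hs}{{\widehat\sigma}}
\newcommand{\fX}{\mathfrak X}\newcommand{\fgg}{\mathfrak g}
\newcommand{\oK}{{\overline K}}\newcommand{\oR}{{\overline R}}
\newcommand{\hR}{{\widehat{\overline R}}}
\newcommand{\oX}{{\overline X}}\newcommand{\oU}{{\overline U}}
\newcommand{\ox}{{\overline x}}\newcommand{\oz}{{\overline z}}
\newcommand{\tz}{{\widetilde z}}\newcommand{\tE}{{\widetilde E}}
\newcommand{\tS}{{\widetilde S}}\newcommand{\tX}{{\widetilde X}}
\newcommand{\tg}{{\widetilde g}}\newcommand{\txi}{{\widetilde\xi}}
\newcommand{\tU}{{\widetilde{\mathbb U}}}
\newcommand{\uO}{\underline\Omega}
\newcommand{\rR}{\mathrm R}\newcommand{\rH}{\mathrm H}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\et}{\text{\rm\'et}}\newcommand{\fet}{\text{\rm f\'et}}
\newcommand{\Kos}{\mathrm{Kos}}\newcommand{\DR}{\mathrm{DR}}
\newcommand{\Spec}{\operatorname{Spec}}\newcommand{\Hom}{\operatorname{Hom}}
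\newcommand{\ind}{\mathop{\text{``}\varinjlim\text{''}}\nolimits}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}

\begin{document}

\title[Proper direct images in the $p$-adic Simpson correspondence]
{Proper direct images in the $p$-adic Simpson correspondence:
a short proof by Kummer towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abbes and Gros proved that the $p$-adic Simpson correspondence commutes with
higher direct images by liftable, proper, log-smooth and saturated morphisms.
We give a short proof of their theorem, in the same generality. It rests on a
base change theorem for quasi-coherent modules, which needs no properness and is
checked on the Kummer tower of the base. Neither the relative Faltings topos nor
proper base change in \'etale cohomology is used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{An overview}

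\subsection{}
Faltings' $p$-adic Simpson correspondence \cite{fal2} relates generalized
representations of the geometric fundamental group of a $p$-adic variety to Higgs
bundles. In the version of Abbes and Gros \cite{agt,ag2}, a module over the ring
$\bB$ of the Faltings topos corresponds to a Higgs bundle when the two become
isomorphic over a \emph{Higgs--Tate algebra} $\bC^{(r)}$. The main theorem of
\cite{ag2} says that proper direct images preserve this relation. Our purpose is
to prove it by a shorter route.

\subsection{}
Let $g\colon X'\to X$ be a smooth and saturated morphism of adequate logarithmic
schemes over a $p$-adic discrete valuation ring, with a lifting over Fontaine's
first-order thickening. The thickening may be either the absolute or the relative
one of \cite{ag2}. We write $\fgg\colon\fX'\to\fX$ for the induced morphism of
formal schemes over $\co_C$, $\Theta$ for the induced morphism of Faltings topoi,
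and $\sigma$ for the projection from the Faltings topos to $X_\et$. The $p$-adic
versions of the last two are $\bT$ and $\hs$. The definitions are recalled in
\S\ref{setting}.

\begin{teo}[\cite{ag2} 1.5.4 and 6.5.24; cf.\ \ref{main}]\label{intro-main}
Suppose that $g$ is proper. Let $\cM$ be a Dolbeault ind-$\bB'$-module and $\uK$
the relative Dolbeault complex of its Higgs bundle $\cH'(\cM)$. The
$\co_\fX[\frac1p]$-modules $\rR^q\fgg_*(\uK)$ are coherent, and there exist a
rational number $r>0$ and, for all $q\geq0$, isomorphisms of
ind-$\bC^{(r)}$-modules
\[
\rR^q\bT_*(\cM)\otimes_\bB\bC^{(r)}\iso
\hs^*(\rR^q\fgg_*(\uK))\otimes_\bB\bC^{(r)}
\]
that respect the total Higgs fields. Here $\rR^q\bT_*(\cM)$ carries the zero
field and $\rR^q\fgg_*(\uK)$ the Katz--Oda field.
\end{teo}

\subsection{}
The proof in \cite{ag2} factors $\Theta$ through the relative Faltings topos of
\cite{ag1}. For the first factor it computes the relative Galois cohomology of
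the Higgs--Tate algebras and then sheafifies the result (\cite{ag2} Chapter~5
and \S6.4). For the second it invokes a base change theorem (\cite{ag1} 6.5.31),
which comes from proper base change in \'etale cohomology. Abbes, Gros and Tsuji
\cite{agt2} have since treated morphisms that do not lift, by developing a theory
of twisted Higgs modules; we do not reprove that extension. We work with $\Theta$
directly, and replace both halves of the original argument by one statement.

\begin{teo}[cf.\ \ref{bc}]\label{intro-bc}
Let $r\geq0$ be rational, and for $n\geq1$ let $F_n$ be a quasi-coherent module on
$X'\otimes\co_C/p^n$. Whether or not $g$ is proper, the base change morphisms
\[
\sigma^*(\rR^qg_*F_n)\otimes\cC_n^{(r)}\longrightarrow
\rR^q\Theta_*(\sigma'^*F_n\otimes\cC_n'^{(t,r)})
\]
become isomorphisms as $t$ decreases to $r$, up to torsion bounded independently
of $n$ (in the sense of \ref{systems}).
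\end{teo}

Here $\cC_n'^{(t,r)}$ is the Higgs--Tate algebra of $X'$ of thickness $t$ along
the fibres and $r$ along the base \eqref{mixed}.

\subsection{}
The idea is as follows. Let $\Lambda$ be the functor of sections over the Kummer
tower of a chart of $X$. By almost purity, $\Lambda$ is almost exact and almost
faithful, so \ref{intro-bc} can be tested after applying it. It turns
$\rR\Theta_*$ into $\rR g_*$ of a Koszul complex on $X'_\et$, and this complex is
computed by a Poincar\'e lemma in one variable. What remains is the projection
formula for $g$. Properness enters only afterwards, through the finiteness of
coherent cohomology.

Two other steps become short. The functoriality of the Higgs--Tate algebras
(\cite{ag2} \S2.10 and \S6.3) is obtained by mapping into a direct image, so that
no inverse image has to be described \eqref{funct}. The compatibility with the
Katz--Oda field reduces to the naturality of one boundary morphism.

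\subsection{}
We keep from \cite{ag2} the algebras $\cC'^{(t,r)}$ and the plan of comparing both
sides with their relative Dolbeault complex. Computing a direct image over a
perfectoid cover of the base is a familiar method on the pro-\'etale site
\cite{sch,lz,heu}, and He \cite{he} has related such covers to the Faltings topos.
The decomposition of the tower into characters goes back to Tate and Faltings.
Writing a difference operator as a unit times a derivation is a standard device;
see (\cite{bms} \S12) and, for period rings, \cite{mw}. Lemmas \ref{chart} and
\ref{free} are variants of (\cite{ag1} \S5.1 and 5.3.9), and we prove them here.

From \cite{ag2} we take only the definitions behind the statement, and we use no
result of \cite{ag1} or \cite{agt2}. Two substantial theorems are imported:
Faltings' almost purity theorem \eqref{purity} and the finiteness theorem for
proper morphisms of formal schemes. The other citations concern the foundations
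of logarithmic schemes, of ind-objects and of the Faltings topos.

\section{Preliminaries}

\subsection{}
Let $K$ be a complete discrete valuation field of characteristic $0$ whose residue
field $k$ is algebraically closed of characteristic $p$. Let $\pi$ be a
uniformizer, $\oK$ an algebraic closure, $C$ its completion, and $v$ the valuation
with $v(p)=1$. We fix compatible rational powers $p^t$ and $\pi^t$ in $\oK$, and a
generator $\zeta=(\zeta_m)$ of $\widehat\mZ(1)$. For $\nu=j/m\in\mQ/\mZ$ we put
$\zeta^\nu=\zeta_m^j$. \emph{Almost zero} means killed by the maximal ideal of
$\co_\oK$.

\subsection{}\label{indmod}
Ind-modules over a ringed topos form an abelian category with exact filtered
colimits, denoted by $\ind$. Additive functors extend to ind-modules, and
exactness, faithfulness and adjunctions are preserved (\cite{ks} \S6.1 and
\S8.6). We use the same symbol for a functor and its extension. Higher direct
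images are computed with ind-objects of flasque modules, and they commute with
$\ind$ (\cite{ks} 15.3.2). Base change and projection morphisms are therefore
defined as they are for modules. For a module $F$ over a $\mZ_p$-algebra, we put
$F_\mQ=\ind(F\xrightarrow pF\xrightarrow p\cdots)$.

\subsection{}\label{systems}
Fix a rational number $r\geq0$. A \emph{system} is a family of abelian sheaves
$G_n^t$, indexed by the integers $n\geq1$ and the rational numbers $t>r$, with
transitive morphisms $G_n^{t'}\to G_n^t$ for $t'\geq t$. A family that does not
depend on $t$ is a system with identity transitions. We call a system
\emph{negligible} if for every $t'$ there are $t\leq t'$ and $c\geq0$ such that
$p^c$ kills $G_n^{t'}\to G_n^t$ for all $n$. An \emph{equivalence} is a morphism
of systems with negligible kernel and cokernel.

Negligible systems are stable under subobjects, quotients, extensions and additive
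functors. By the long exact sequences, higher direct images thus preserve
equivalences. Almost zero systems are negligible, and negligibility can be checked
on a finite covering. If each $G^t=(G^t_n)_n$ is a projective system, compatibly
with the transitions, then negligibility means that $\ind_tG^t_\mQ=0$. An
equivalence between such systems therefore gives an isomorphism of ind-objects.

\subsection{}\label{higgs}
Let $0\to\Omega\to\Omega'\to\uO\to0$ be an exact sequence of locally free modules
of finite type on a ringed topos. Let $L$ be an ind-module with a Higgs field
$\theta\colon L\to L\otimes\Omega'$. We denote by
$\mK(L)=L\otimes\wedge^\bullet\Omega'$ its Dolbeault complex and by
$\uK(L)=L\otimes\wedge^\bullet\uO$ its relative Dolbeault complex. The quotient of
$\mK(L)$ by the multiples of $\wedge^2\Omega$ is an extension of $\uK(L)$ by
$\Omega\otimes\uK(L)[-1]$. Its boundary is a morphism in the derived category
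\begin{equation}
\kappa_L\colon\uK(L)\to\Omega\otimes\uK(L),
\end{equation}
functorial in $L$. The \emph{Katz--Oda field} on a higher direct image of $\uK(L)$
is the morphism induced by $\kappa_L$. We shall use two remarks.
\begin{itemize}
\item[(i)] If $\theta$ takes values in $L\otimes\Omega$, then $L[0]\to\uK(L)$ is a
morphism of complexes that carries $\theta$ to $\kappa_L$. Indeed, the complex
$[L\to L\otimes\Omega]$ maps to the above extension.
\item[(ii)] Let $\cC$ be an algebra with a derivation that is a Higgs field, and
$L_1,L_2$ two Higgs ind-modules. We call a $\cC$-linear morphism
$L_1\otimes\cC\to L_2\otimes\cC$ \emph{horizontal} if it respects the total Higgs
fields. By the Leibniz rule, this holds if and only if its restriction to $L_1$ is
a morphism of Higgs ind-modules.
\end{itemize}

\subsection{}\label{koszul}
Let $w$ be a nonzero element of $\co_C$ with $v(w)\geq\frac1{p-1}$. For a rational
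number $t\geq0$, put
\[
A_t=\co_C[p^ty_1,\dots,p^ty_\ell]\subset C[y_1,\dots,y_\ell],
\]
and let $T_i$ be the substitution $y_i\mapsto y_i-w$. We denote by $\DR_t$ the
Koszul cochain complex of the operators $\partial/\partial y_i$ on $A_t$. For
$\nu\in(\mQ/\mZ)^\ell$, we denote by $\Kos_t(\nu)$ that of the operators
$\zeta^{\nu_i}T_i-1$. The constants $\co_C[0]$ form a direct summand of $\DR_t$
and of $\Kos_t(0)$, with projector the evaluation $e$ at the origin.

\begin{lem}\label{poincare}
Let $D_t$ be one of the complexes $\DR_t/\co_C$, $\Kos_t(0)/\co_C$, or
$\Kos_t(\nu)$ with $\nu\neq0$. For $t'>t\geq0$ there is an integer $c$,
independent of $\nu$, such that $p^c$ times the inclusion $D_{t'}\to D_t$ is
$\co_C$-linearly homotopic to zero.
\end{lem}

Indeed, suppose first that $\ell=1$. Let $\partial=d/dy$, and let $I$ be the
operator $y^j\mapsto y^{j+1}/(j+1)$ on $C[y]$. Then $\partial I=1$ and
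$I\partial=1-e$. Moreover $p^cI(A_{t'})\subset A_t$ for large $c$, because
$(t'-t)j-v(j+1)$ is bounded below. Next, Taylor's formula gives
\[
T-1=-w\,u\,\partial,\qquad u=\sum_{j\geq0}\frac{(-w\partial)^j}{(j+1)!}.
\]
Since $v((j+1)!)\leq\frac j{p-1}$, the operator $u-1$ preserves every $A_t$. It
lowers degrees, so $u$ is an automorphism of every $A_t$. Hence $-w^{-1}Iu^{-1}$
does for $T-1$ what $I$ does for $\partial$. Finally, let $\epsilon\neq1$ be a
root of unity. Then $\epsilon-1$ divides $w$ and $p$. So
$\epsilon T-1=(\epsilon-1)+\epsilon(T-1)$ is $\epsilon-1$ times an automorphism
of $A_t$, and $p(\epsilon T-1)^{-1}$ preserves $A_t$.

Thus, for a suitable $c$, $p^c$ times the inclusion is homotopic to $p^ce$ on
$\DR$ and $\Kos(0)$, and to zero on $\Kos(\nu)$ for $\nu\ne0$. The case of $\ell$
variables follows by taking tensor products.

\section{Assumptions and notation; the Faltings topos}\label{setting}

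\subsection{}\label{adequate}
We give $S=\Spec(\co_K)$ the logarithmic structure of its closed point $s$.
Throughout, $g\colon X'\to X$ is a smooth and saturated morphism of logarithmic
schemes that are \emph{adequate} over $S$ (\cite{agt} III.4.7). A prime marks the
objects attached to $X'$. Thus $X$ is of finite type, smooth and saturated over
$S$, and each point of $X_s$ has an \'etale neighbourhood with an \emph{adequate
chart} (\cite{agt} III.4.4). This is a chart by a fine and saturated monoid $P$
with $P^\gp$ free, together with an element $\lambda\ne0$ of $P$ that maps to a
uniformizer of $\co_K$, such that:
\begin{itemize}
\item[(a)] $\mN\lambda\to P$ is saturated, and $P^\gp/\mZ\lambda$ has no
$p$-torsion;
\item[(b)] the morphism to $\Spec(\co_K\otimes_{\mZ[\mN\lambda]}\mZ[P])$ is
\'etale;
\item[(c)] the monoid $P+\mZ\lambda$ is free modulo its units.
\end{itemize}
Recall that if $P\to P'$ is saturated, then the amalgamated sum $P'\oplus_PQ$ is
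integral and saturated for every saturated $P$-monoid $Q$. Localizations and
composites of saturated homomorphisms are saturated, and the property can be
checked modulo units (\cite{tsuji} I.3).

\subsection{}\label{faltings}
Let $X^\circ\subset X$ be the open subscheme where the logarithmic structure is
trivial. For an $X$-scheme $U$, put $\oU=U\otimes_{\co_K}\co_\oK$ and
$\oU^\circ=\oU\times_XX^\circ$. We write $\co$ for the ring
$\co_X\otimes_{\co_K}\co_\oK$ of $X_\et$.

The objects of the Faltings site are the pairs $(V\to U)$, with $U$ \'etale over
$X$ and $V$ finite \'etale over $\oU^\circ$. Its topos is denoted by $\tE$, and a
sheaf $F$ of $\tE$ restricts to a sheaf $F_U$ of $\oU^\circ_\fet$ for each $U$. The
ring $\oB$ assigns to $(V\to U)$ the functions on the normalization of $\oU$ in
$V$. We have morphisms of ringed topoi
\[
\sigma\colon(\tE,\oB)\to(X_\et,\co),\qquad
\Theta\colon(\tE',\oB')\to(\tE,\oB),\qquad\sigma\Theta=g\sigma'.
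\]
We need the following facts.
\begin{itemize}
\item[(i)] The localization of $\tE$ at $\sigma^*U$ is the Faltings topos of $U$
(\cite{agt} VI.10.14).
\item[(ii)] The topos $\tE$ and the objects $(V\to U)$ with $U$ of finite
presentation are coherent (\cite{agt} VI.10.5). Hence sections over these objects,
$\rR^q\sigma_*$ and $\rR^q\Theta_*$ commute with filtered colimits
(\cite{sga4} VI \S5).
\item[(iii)] The sheaf $\rR^q\sigma_*F$ is associated with
$U\mapsto\rH^q(\oU^\circ_\fet,F_U)$ (\cite{agt} VI.10.40).
\end{itemize}
By (ii), the projection formula for $\rR^q\Theta_*$ holds for every filtered
colimit of locally free modules of finite type.

\subsection{}\label{adic}
Put $\oB_n=\oB/p^n\oB$. Its modules are supported on the special fibre $\tE_s$, a
closed subtopos of $\tE$, so their direct images can be computed in either topos.
Let $\bB=(\oB_n)_n$, a ring of the topos of projective systems of $\tE_s$, and let
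$\fX$ be the $p$-adic completion of $\oX$. The morphisms $g$, $\Theta$ and $\sigma$
induce $\fgg$, $\bT$ and $\hs$, the last with target $(X_{s,\rm zar},\co_\fX)$.
We have $\hs^*F=(\sigma^*(F/p^nF))_n$, and $\rR^q\bT_*$ is computed for each $n$
separately (\cite{agt} III.7.5).

Coherent $\co_\fX[\frac1p]$-modules are the same as coherent $\co_\fX$-modules up
to isogeny (\cite{agt} III.6.16), and we identify $F[\frac1p]$ with the ind-module
$F_\mQ$. The $p$-primary torsion of a coherent $\co_\fX$-module is coherent
(\cite{egr} 2.10.14), hence killed by a power of $p$. If $g$ is proper, the
functors $\rR^q\fgg_*$ preserve coherence (\cite{egr} 2.11.5). They commute with
inverting $p$, and a bounded complex of coherent $\co_{\fX'}[\frac1p]$-modules
comes from one of coherent $\co_{\fX'}$-modules. So its higher direct images are
then coherent, and are the same for modules and for ind-modules.

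\subsection{}\label{thick}
Let $\tS$ be one of the two logarithmic thickenings of $\Spec(\co_C)$ defined in
(\cite{ag2} \S3.1). Its ring is $\mathrm W(\co_\oK^\flat)/\txi^2$ with
$\txi=[p^\flat]-p$ in the \emph{absolute case}. It is
$(\mathrm W(\co_\oK^\flat)\otimes_{\mathrm W(k)}\co_K)[\txi]/\txi^2$ with
$\txi=[\pi^\flat]/\pi-1$ in the \emph{relative case}. Define $w\in\co_C$ by
\begin{equation}\label{w}
[(\zeta_{p^j})_j]=1+\txi w.
\end{equation}
In the absolute case $v(w)=\frac1{p-1}$ (\cite{agt} II.9.18). The first ring maps
to the second, and both become $\mathrm B_{\rm dR}^+/\mathrm{Fil}^2$ when $p$ is
inverted. So $w$ satisfies the hypotheses of \ref{koszul} in both cases, and we
need not distinguish them again.

We fix smooth liftings $\tX$ and $\tX'$ over $\tS$ of $X\otimes\co_C$ and
$X'\otimes\co_C$, and a lifting $\tg\colon\tX'\to\tX$ of $g$. We write $\Omega$,
$\Omega'$ and $\uO$ for the modules of logarithmic differentials
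$\txi^{-1}\Omega^1_{X/S}$, $\txi^{-1}\Omega^1_{X'/S}$ and
$\txi^{-1}\Omega^1_{X'/X}$, and also for their inverse images.

\subsection{}\label{ht}
We recall the Higgs--Tate algebras (\cite{agt} III.10, \cite{ag2} \S4.4). They are
defined on a topologically generating full subcategory $\mathbf Q$ of the \'etale
site of $X$, made of sufficiently small affine schemes (\cite{ag2} 4.4.2). Let
$U\in\mathbf Q$, let $\oz$ be a geometric point of $\oU^\circ$, and put
$\oR=\oB_{U,\oz}$. The formula for $\tS$, with $\oR$ in place of $\co_\oK$, gives
an exact thickening $\tU$ of $\Spec(\hR)$ with ideal $\txi\hR$. Its logarithmic
structure is defined by the Teichm\"uller map on the monoid of pairs
\begin{equation}\label{pairs}
a^\flat=(a,(a^{1/p^j})_{j\geq0}),
\end{equation}
where $a$ is a section over $U$ of the logarithmic structure of $X$ and the
$a^{1/p^j}$ are compatible roots of its image in $\oR$ (cf.\ \cite{agt} II.9.13).

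The $\tS$-morphisms $\tU\to\tX$ that extend $\Spec(\hR)\to X\otimes\co_C$ form a
torsor $\cL$ under $\Hom(\Omega(U),\hR)$. The affine functions on $\cL$ form an
extension of $\Omega(U)\otimes\hR$ by $\hR$. Reducing modulo $p^n$ and letting
$\oz$ vary, we get a sheaf $\cF_{U,n}$ of $\oU^\circ_\fet$, which is zero if $U_s$
is empty. The sheaf of $\tE$ associated with $U\mapsto\cF_{U,n}$ is an extension
\[
0\to\oB_n\to\cF_n\to\Omega\otimes\oB_n\to0.
\]
For a rational number $r\geq0$, let $\cF_n^{(r)}$ be its pull-back by the
multiplication by $p^r$ on $\Omega\otimes\oB_n$. Put
$\cC_n^{(r)}=\varinjlim_m\mathrm{Sym}^m\cF_n^{(r)}$ and
$\bC^{(r)}=(\cC_n^{(r)})_n$. Let $\nabla\colon\cC_n^{(r)}\to\cC_n^{(r)}\otimes\Omega$
be $p^r$ times the universal $\oB_n$-derivation. It is a Higgs field, and it
commutes with the natural homomorphisms $\cC_n^{(t)}\to\cC_n^{(r)}$ for $t\geq r$.

\begin{defi}[\cite{ag2} \S4.5]\label{dolb}
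A \emph{Higgs bundle} is a locally projective $\co_\fX[\frac1p]$-module of finite
type with a Higgs field with coefficients in $\Omega$. Let $\tau>0$ be rational.
An ind-$\bB$-module $\cM$, with the zero Higgs field, is
\emph{$\tau$-associated} with a Higgs bundle $\cN$ if there is a horizontal
isomorphism of ind-$\bC^{(\tau)}$-modules
\[
\cM\otimes\bC^{(\tau)}\iso\hs^*\cN\otimes\bC^{(\tau)}.
\]
It is a \emph{Dolbeault} ind-module if this holds for some $\tau$ and some $\cN$.
\end{defi}

For any ind-module $\cM=\ind_jM_j$, one puts
$\cH(\cM)=\varinjlim_{t>0}\varinjlim_j\hs_*(M_j\otimes\bC^{(t)})$, with the Higgs
field induced by $\nabla$.

\section{Kummer towers. Local study}

\subsection{}
We call an adequate chart $P$ \emph{split} if $\lambda$ maps to $\pi$ and a basis
$\lambda,a_1,\dots,a_d$ of $P^\gp$ is given. The next lemma, applied to $X\to S$,
shows that split charts exist \'etale locally along $X_s$.

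\begin{lem}\label{chart}
Let $P$ be a split chart of $X$. Every geometric point $\ox'$ of $X'_s$ has an
affine \'etale neighbourhood with a split chart $P'$ and a saturated homomorphism
$P\to P'$, compatible with $g$, such that
$P'^\gp=P^\gp\oplus\mZ b_1\oplus\dots\oplus\mZ b_\ell$.
\end{lem}

Indeed, let $h\colon M\to M'$ be the homomorphism between the stalks of the
logarithmic structures modulo units at $g(\ox')$ and $\ox'$. It is saturated. We
claim that the cokernel $Z$ of $h^\gp$ is free. Suppose that $mb=h(a)$ with
$a\in M^\gp$, $b\in M'^\gp$ and $m\geq1$. Then $b-\frac am$ is a torsion element
in the group of the saturated monoid $M'\oplus_M\frac1mM$. So it equals
$b_0+\frac{a_0}m$ with $b_0\in M'$ and $a_0\in M$. It follows that
$mb_0+h(a_0)=0$. As $M'$ has no nontrivial unit, $b_0=0$, and so $b$ vanishes
in $Z$.

We now follow Kato (\cite{kato} 3.13). Lift a basis of $Z$ to sections $b_i$ of
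the group of the logarithmic structure at $\ox'$. The residue map
$\Omega^1_{X'/X}\otimes k(\ox')\to Z\otimes k(\ox')$ shows that the $d\log b_i$
are linearly independent at $\ox'$. Add units to the list so as to get a basis
$d\log b_1,\dots,d\log b_\ell$. The group $P^\gp\oplus\bigoplus_i\mZ b_i$ surjects
onto $M'^\gp$; let $P'$ be the inverse image of $M'$. It is a chart near $\ox'$
(\cite{kato} 2.10), and $X'\to X\otimes_{\mZ[P]}\mZ[P']$ is \'etale there, being
strict and an isomorphism on differentials (\cite{kato} 3.12).

Modulo units, $P\to P'$ is a localization followed by $h$, so it is saturated.
This gives conditions \ref{adequate}(a) and (b) for $P'$. Condition (c) is stable
under localization and can be checked modulo units. It holds for $P'$ because
$P'/P'^\times=M'$ is, modulo units, a localization of some adequate chart of $X'$.

\subsection{}\label{tower}
In the rest of this section, $X$ is affine with a split chart $P$. Let $Q$ be the
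cone spanned by $P$ in $P^\gp\otimes\mQ$, and put
\[
\co_\infty=\co[Q]\big/\bigl(e^a-a\ \ (a\in P),\quad
e^{t\lambda}-\pi^t\ \ (t\in\mQ_{\geq0})\bigr).
\]
The same formula with $\frac1mP$ and $t\in\frac1m\mN$ defines a finite
$\oX$-scheme $\oX^{(m)}$. Its restriction $\oX^{(m)\circ}$ to $\oX^\circ$ is the
$\mu_m^d$-torsor of $m$-th roots of $a_1,\dots,a_d$, and $\oX^{(m)}$ is the
normalization of $\oX$ in $\oX^{(m)\circ}$ (\cite{agt} II.6.6 and III.4.2). For
$U$ \'etale over $X$, we write $\oU^{(m)\circ}$ for the pull-back of this torsor.

The object $(\oX^{(m)\circ}\to X)$ is a $\mu_m^d$-torsor of $\tE$. Its sheaf of
$\mZ$-valued functions $\cA_m$ is locally free of finite rank over $\mZ$. Put
$\cA=\varinjlim_m\cA_m$, a faithfully flat $\mZ$-algebra of $\tE$. Tensor products
with $\cA$ are always taken over $\mZ$. For an abelian sheaf $F$ of $\tE$, define
\begin{equation}
\Lambda F=\sigma_*(F\otimes\cA).
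\end{equation}
For affine $U$ we have $\Lambda F(U)=\varinjlim_mF(\oU^{(m)\circ}\to U)$. In
particular, $\Lambda\oB=\co_\infty$.

\subsection{}\label{weights}
Suppose that $X'$ is affine with a chart $P'$ as in \ref{chart}. For
$\nu\in(\mQ/\mZ)^\ell$, let $Q'_\nu$ be the set of elements of $Q'$ whose
coordinates along $b_1,\dots,b_\ell$ are congruent to $\nu$. The monoid
$P'\oplus_PQ$ is integral and saturated, with group
$(P^\gp\otimes\mQ)\oplus\mZ^\ell$, and it lies between $P'$ and $Q'$. It is
therefore equal to $Q'_0$. Hence
$\co'_\infty=(\co'\otimes_\co\co_\infty)\otimes_{\mZ[Q'_0]}\mZ[Q']$, and the
partition of $Q'$ into the $Q'_\nu$ gives
\begin{equation}\label{weights-a}
\co'_\infty=\bigoplus_\nu\co'_\nu,\qquad\co'_0=\co'\otimes_\co\co_\infty.
\end{equation}
Let $\gamma_i$ be the automorphism of the tower of $X'$ that multiplies $e^{b_i/m}$
by $\zeta_m$ and fixes the roots of the other basis elements. It acts on $\cA'$,
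hence on the functor $\Lambda'$, and it acts on $\co'_\nu$ by $\zeta^{\nu_i}$.

\begin{lem}\label{free}
Multiplication by some power of $\pi$ on $\co_\infty$ factors through a free
$\co$-module.
\end{lem}

Indeed, \ref{weights} applied to $X\to S$ gives
$\co_\infty=\bigoplus_\nu\co\otimes_{\mZ[Q_0]}\mZ[Q_\nu]$, where the $Q_\nu$ are
the intersections of $Q$ with the cosets $\nu$ of $P^\gp+\mQ\lambda$. By
\ref{adequate}(c) there are coordinates on $P^\gp$ in which
$P+\mZ\lambda=\mZ^i\times\mN^j$. The last $j$ coordinates of $\lambda$ vanish.
Represent each coset $\nu$ by a point $q_\nu$ of the cube $[0,1[^{\,i+j}$. For
$q\in Q_\nu$, the last $j$ coordinates of $q-q_\nu$ are integers $>-1$. So both
$q_\nu$ and $q-q_\nu$ lie in $Q+\mQ\lambda$.

The cone $Q$ is defined by finitely many linear inequalities $f\geq0$. Those with
$f(\lambda)=0$ hold on $Q+\mQ\lambda$. Choose an integer $N$ such that all the
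others satisfy $|f|\leq Nf(\lambda)$ on the cube. Then $q_\nu+N\lambda$ and
$q-q_\nu+N\lambda$ lie in $Q$. Translation by $2N\lambda$ on $Q_\nu$ thus factors
as
\[
Q_\nu\xrightarrow{\ N\lambda-q_\nu\ }Q_0\xrightarrow{\ N\lambda+q_\nu\ }Q_\nu,
\]
so $\pi^{2N}$ factors through $\co$ on each summand.

\begin{teo}[Faltings \cite{fal1}; \cite{agt} II.6.16--II.6.19]\label{purity}
Let $U$ be a connected affine \'etale $X$-scheme with $U_s\neq\emptyset$. Let $\tz$
be a geometric point of $\varprojlim_m\oU^{(m)\circ}$, $\oz$ its image in
$\oU^\circ$, $\Sigma$ its stabilizer in $\pi_1(\oU^\circ,\oz)$, and
$\oR=\oB_{U,\oz}$. For every $\oR$-module $V$ with a discrete semilinear action of
$\Sigma$, the modules $\rH^i(\Sigma,V)$ for $i\geq1$ and $V/\oR V^\Sigma$ are
almost zero.
\end{teo}

\begin{prop}\label{lambda}
\begin{itemize}
\item[(i)] For every $\oB$-module $F$ and $i\geq1$, the sheaf
$\rR^i\sigma_*(F\otimes\cA)$ is almost zero. In particular, $\Lambda$ is almost
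exact on $\oB$-modules.
\item[(ii)] A system of $\oB_n$-modules $G_n^t$ is negligible if $\Lambda G_n^t$
is. A morphism of such systems is an equivalence if its image by $\Lambda$ is.
\item[(iii)] For every quasi-coherent $\co$-module $H$, the morphism
$H\otimes_\co\co_\infty\to\Lambda\sigma^*H$ is an almost isomorphism.
\end{itemize}
\end{prop}

(i) By \ref{faltings}(ii) and (iii), $\rR^i\sigma_*(F\otimes\cA)$ is associated
with the presheaf
\[
U\mapsto\varinjlim_m\rH^i(\oU^{(m)\circ}_\fet,F_U).
\]
Take $U$ affine and connected. This group is the group of sections of a sheaf on
the profinite set $\varprojlim_m\pi_0(\oU^{(m)\circ})$, whose stalk at the
component of $\tz$ is $\rH^i(\Sigma,F_{U,\oz})$. For $i\geq1$, these stalks are
almost zero by \ref{purity} if $U_s\ne\emptyset$. Otherwise they vanish, because
$F_{U,\oz}$ is a $\mQ$-vector space.

(ii) Sections over a profinite set surject onto stalks, so $\Lambda F(U)$ surjects
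onto $F_{U,\oz}^\Sigma$. By \ref{purity}, a morphism $\varphi$ of $\oB_n$-modules
with $\Lambda\varphi=0$ therefore satisfies $p\varphi=0$. Applying this to $p^c$
times a transition morphism gives the first assertion. The second follows from the
first and (i).

(iii) Both functors of $H$ are almost right exact and commute with direct sums.
They agree on $\co$, and $H$ locally has a free presentation.

\section{Functoriality of the Higgs--Tate algebras}

\begin{prop}\label{funct}
The lifting $\tg$ induces morphisms of extensions $\Theta^*\cF_n\to\cF'_n$ above
$\Omega\to\Omega'$, compatible as $n$ varies. Hence it induces homomorphisms
$\Theta^*\cC_n^{(t)}\to\cC_n'^{(t)}$, compatible with $\nabla$ and with change
of $t$.
\end{prop}

Indeed, let $U'\to U$ be a morphism above $g$, with $U\in\mathbf Q$ and
$U'\in\mathbf Q'$. Let $\oz'$ be a geometric point of $\oU'^\circ$, with image
$\oz$. The homomorphism $\oR\to\oR'$ maps pairs \eqref{pairs} to pairs, so it
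defines a morphism $\tU'\to\tU$. Let $\cL''$ be the set of $\tS$-morphisms
$\tU'\to\tX$ that extend $\Spec(\hR{}')\to X\otimes\co_C$. Composition with
$\tU'\to\tU$ and with $\tg$ gives affine maps
\begin{equation}\label{funct-a}
\cL\longrightarrow\cL''\longleftarrow\cL'.
\end{equation}
The first identifies $\cL''$ with the torsor deduced from $\cL$ by extension of
scalars to $\hR{}'$. An affine function on $\cL$ thus extends uniquely to $\cL''$,
and we pull it back to $\cL'$. No choice is involved, so this is natural in $\oz'$
and in $U'\to U$.

Now let $f\in\cF_{U,n}(V)$. For each $U'\in\mathbf Q'$ over $U\times_XX'$, we have
just obtained an element of $\cF'_n(V\times_{\oU^\circ}\oU'^\circ\to U')$,
compatibly in $U'$. As a functor of $U'$, this group is a sheaf on the \'etale
site of $U\times_XX'$, and the objects of $\mathbf Q'$ generate that site. So the
elements glue to a section of $\Theta_*\cF'_n$ over $(V\to U)$
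(\cite{sga4} III 4.1). We get a morphism from the presheaf $U\mapsto\cF_{U,n}$ to
the sheaf $\Theta_*\cF'_n$, hence a morphism $\cF_n\to\Theta_*\cF'_n$. Its adjoint
is the required one.

\subsection{}\label{mixed}
For $t\geq r\geq0$ we put, following \cite{ag2},
\[
\cC_n'^{(t,r)}=\cC_n'^{(t)}\otimes_{\Theta^*\cC_n^{(t)}}\Theta^*\cC_n^{(r)},
\qquad\bC'^{(t,r)}=(\cC_n'^{(t,r)})_n.
\]
The derivations of the two factors agree on $\Theta^*\cC_n^{(t)}$. They define a
derivation $\nabla$ of $\cC_n'^{(t,r)}$, which is a Higgs field with coefficients
in $\Omega'$. The complex $\uK(\cC_n'^{(t,r)})$ is $\Theta^*\cC_n^{(r)}$-linear.

\subsection{}\label{coord}
Suppose that $X$ is affine with a split chart. As $\tX$ is affine, each $a_j$
lifts to a section $\widetilde a_j$ of the group of its logarithmic structure. Let
$U\in\mathbf Q$, and let $\tz$ be a point of the tower above $\oz$. It gives a
homomorphism $\co_\infty(U)\to\oR$. Hence it gives a pair $a^\flat$ as in
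\eqref{pairs} for each $a\in P$, and by multiplicativity a section $a^\flat$ of
the group of the logarithmic structure of $\tU$ for each $a\in P^\gp$. The formula
\begin{equation}\label{coord-a}
\psi^*(\widetilde a_j)=a_j^\flat\cdot(1+\txi x_j(\psi))\qquad(\psi\in\cL)
\end{equation}
defines an affine function $x_j$ on $\cL$, with linear part $\txi^{-1}d\log a_j$.

Changing $\tz$ multiplies $a_j^\flat$ by $[(\zeta_{p^i})_i]^c$ for some
$c\in\mZ_p$. By \eqref{w}, this replaces $x_j$ by $x_j-cw$. So $x_j$ modulo $p^n$
depends only on the image of $\tz$ in $\oU^{(p^n)\circ}$. Being natural in $\oz$
and $U$, it defines a section of $\cF_n$ over $(\oX^{(p^n)\circ}\to X)$, hence a
global section of $\cF_n\otimes\cA$. Let $p^rx_j$ denote the section
$(p^rx_j,\txi^{-1}d\log a_j)$ of $\cF_n^{(r)}\otimes\cA$. These sections split the
extension, so
\begin{equation}\label{coord-b}
\cC_n^{(r)}\otimes\cA=(\oB_n\otimes\cA)[p^rx],
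\end{equation}
the polynomial algebra in the variables $p^rx_1,\dots,p^rx_d$.

Suppose moreover that $X'$ is as in \ref{weights}. Use the liftings
$\tg^*\widetilde a_j$ of the $a_j$ on $\tX'$. Formula \eqref{coord-a} makes sense
on all three torsors of \eqref{funct-a}, so the resulting functions on $\cL'$ are
the images of the $x_j$. Let $y_1,\dots,y_\ell$ be the functions defined by
liftings of $b_1,\dots,b_\ell$. Then
\begin{equation}\label{coord-c}
\cC_n'^{(t,r)}\otimes\cA'=(\oB'_n\otimes\cA')[p^rx]\otimes_{\co_C}A_t.
\end{equation}
In this description, the transition morphisms are induced by $A_{t'}\subset A_t$,
and the relative Higgs field is $\sum_i\partial/\partial y_i\otimes\txi^{-1}d\log b_i$.
The automorphism $\gamma_i$ fixes the $p^rx_j$ and acts on $A_t$ by $T_i$.

\section{Cohomological computations and base change}

In this section $r$ is a rational number $\geq0$, and systems are indexed by
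$n\geq1$ and $t>r$. The morphism $g$ is not assumed to be proper before
\ref{proper}.

\begin{prop}\label{dr}
For every family of $\oB'_n$-modules $M_n$, the morphisms
\[
M_n\otimes\Theta^*\cC_n^{(r)}[0]\to M_n\otimes\uK(\cC_n'^{(t,r)})
\]
induce equivalences on cohomology sheaves.
\end{prop}

Indeed, the sheaves are supported above $X'_s$, so by \ref{chart} we may assume
that $X$ and $X'$ are as in \ref{weights}. After tensoring with the faithfully
flat algebra $\cA'$, the morphism becomes the tensor product over $\co_C$ of
$(M_n\otimes\cA')[p^rx]$ with $\co_C\to\DR_t$, by \eqref{coord-c}. We conclude by
\ref{poincare}.

\subsection{}\label{FG}
For $n\geq1$, let $F_n$ be a quasi-coherent $\co'/p^n\co'$-module, and put
\[
G_n^t=\sigma'^*F_n\otimes\cC_n'^{(t,r)}.
\]
When $X$ is affine with a split chart, we put $\cD=\co_\infty[p^rx]$. By
\eqref{coord-b} we have a homomorphism $\cD\to\Lambda\cC_n^{(r)}$. Pulling back
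sections by $\Theta$, we get morphisms
\begin{equation}\label{FG-a}
F_n\otimes_\co\cD\to\sigma'_*(G_n^t\otimes\Theta^{-1}\cA).
\end{equation}

\begin{prop}\label{galois}
Suppose that $X$ is affine with a split chart. Then \eqref{FG-a} is an
equivalence, and $\rR^i\sigma'_*(G_n^t\otimes\Theta^{-1}\cA)$ is negligible for
$i\geq1$.
\end{prop}

Indeed, we may assume that $X'$ is as in \ref{weights}. A stalk of $\cA'$ is then
the ring of locally constant functions from $\widehat\mZ^\ell$ to the stalk of
$\Theta^{-1}\cA$, and the $\gamma_i$ act by the unit translations. Consider the
periodic functions from $\mZ$ to a group killed by $p^n$. The difference operator
on them has the constants as its kernel. It is surjective, since partial sums are
again periodic. So the Koszul complex of the $\gamma_i-1$ on $G_n^t\otimes\cA'$ is
a resolution of $G_n^t\otimes\Theta^{-1}\cA$.

By \ref{lambda}(i) for $X'$, the terms of this resolution are almost acyclic for
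$\sigma'_*$. Hence the Koszul complex of the $\gamma_i-1$ on $\Lambda'G_n^t$
computes the sheaves $\rR^i\sigma'_*(G_n^t\otimes\Theta^{-1}\cA)$ up to natural
almost isomorphisms. By \ref{lambda}(iii), \eqref{weights-a} and \eqref{coord-c},
that complex receives a termwise almost isomorphism from
\[
\bigoplus_{\nu\in(\mQ/\mZ)^\ell}
(F_n\otimes_{\co'}\co'_\nu)[p^rx]\otimes_{\co_C}\Kos_t(\nu).
\]
The morphism \eqref{FG-a} corresponds to the summand $\co_C\subset\Kos_t(0)$. By
\ref{poincare}, the complementary summand has negligible cohomology.

\begin{teo}\label{bc}
For every $q\geq0$, the base change morphisms
\[
\beta\colon\sigma^*(\rR^qg_*F_n)\otimes\cC_n^{(r)}\to
\rR^q\Theta_*(\sigma'^*F_n\otimes\cC_n'^{(t,r)})
\]
form an equivalence.
\end{teo}

Indeed, we may assume that $X$ is affine with a split chart. Put
$H_n=\rR^qg_*F_n$, a quasi-coherent module, and consider the diagram
\[
\xymatrix@C=1.8pc{
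H_n\otimes_\co\cD\ar[r]^-{(2)}\ar[d]_{(1)}&
\rR^qg_*(F_n\otimes_\co\cD)\ar[r]^-{(3)}&
\rR^q(g\sigma')_*(G_n^t\otimes\Theta^{-1}\cA)\ar[d]^{(4)}\\
\Lambda(\sigma^*H_n\otimes\cC_n^{(r)})\ar[r]^-{\Lambda\beta}&
\Lambda\rR^q\Theta_*G_n^t\ar[r]^-\sim&
\sigma_*\rR^q\Theta_*(G_n^t\otimes\Theta^{-1}\cA).}
\]
The isomorphism is the projection formula, and (4) is the edge morphism for
$g\sigma'=\sigma\Theta$. The diagram commutes, because both composites are
$\cD$-linear and on $H_n$ both are the pull-back of cohomology classes. The four
numbered arrows are equivalences:
\begin{itemize}
\item[(1)] is an almost isomorphism, by \ref{lambda}(iii) and \eqref{coord-b}.
\item[(2)] is the projection morphism. It is natural in the $\co$-module $\cD$,
and it is an isomorphism for free modules. By \ref{free}, a fixed power of $\pi$
kills its kernel and cokernel.
\item[(3)] is induced by \eqref{FG-a}. It is an equivalence by \ref{galois} and
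the Leray spectral sequence of $g\sigma'$.
\item[(4)] is an almost isomorphism. In the Leray spectral sequence of
$\sigma\Theta$, the terms $\rR^i\sigma_*(\rR^j\Theta_*G_n^t\otimes\cA)$ with
$i\geq1$ are almost zero by \ref{lambda}(i).
\end{itemize}
So $\Lambda\beta$ is an equivalence, and so is $\beta$ by \ref{lambda}(ii).

\begin{lem}\label{exact}
The functor $F\mapsto\hs^*F\otimes\bC^{(r)}$, from coherent
$\co_\fX[\frac1p]$-modules to ind-$\bC^{(r)}$-modules, is exact.
\end{lem}

Indeed, the functor is right exact and $\bC^{(r)}$ is flat, so it suffices to show
that $\hs^*$ preserves injections. An injection comes from an inclusion
$H\subset H'$ of coherent $\co_\fX$-modules whose quotient has no $p$-torsion.
Then $H/p^nH\to H'/p^nH'$ is injective. We may assume that $X$ is affine with a
split chart. By \ref{free}, the kernel of the tensor product of this map with
$\co_\infty$ is killed by a fixed power of $\pi$. By \ref{lambda}, the kernels of
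$\sigma^*(H/p^nH)\to\sigma^*(H'/p^nH')$ then form a negligible system.

\begin{cor}\label{proper}
Suppose that $g$ is proper. For every coherent $\co_{\fX'}[\frac1p]$-module $F$
and every $q\geq0$, the base change morphism
\[
\hs^*(\rR^q\fgg_*F)\otimes\bC^{(r)}\to
\rR^q\bT_*\bigl(\ind_{t>r}\hs'^*F\otimes\bC'^{(t,r)}\bigr)
\]
is an isomorphism.
\end{cor}

Indeed, write $F=F^\circ[\frac1p]$ with $F^\circ$ coherent and without
$p$-torsion, and put $F_n=F^\circ/p^nF^\circ$. The morphism
$(\rR^q\fgg_*F^\circ)/p^n\to\rR^qg_*F_n$ is injective. Its cokernel is the
$p^n$-torsion of the coherent module $\rR^{q+1}\fgg_*F^\circ$, which is killed by
a power of $p$ independent of $n$. These morphisms thus have inverses up to a
fixed power of $p$, and they remain an equivalence after applying
$\sigma^*(-)\otimes\cC_n^{(r)}$. Compose with the equivalence \ref{bc} and pass to
ind-objects as in \ref{systems}.

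\section{Direct images of Dolbeault ind-modules}

\begin{lem}\label{recover}
If an ind-$\bB$-module $\cM$ is $\tau$-associated with a Higgs bundle $\cN$, then
$\cN\simeq\cH(\cM)$ as Higgs modules.
\end{lem}

Indeed, by \ref{higgs}(ii), the isomorphism of \ref{dolb} stays horizontal after
extension of scalars to $\bC^{(t)}$ for $t\leq\tau$. It therefore suffices to show
that the natural morphism of modules $\cN\to\cH(\hs^*\cN)$ is bijective. This
question is local and additive in the module $\cN$, so we may take
$\cN=\co_\fX[\frac1p]$. Apply \ref{galois} to $X\to S$ with $r=0$. It says that
$\co/p^n\co\to\sigma_*\cC_n^{(t)}$ is an equivalence, so it gives an isomorphism
of ind-objects as in \ref{systems}. Applying $\varprojlim_n$ and then taking the
colimit, we get
$\co_\fX[\frac1p]\simeq\varinjlim_{t>0}\hs_*(\bC^{(t)})[\frac1p]$, as required.

\begin{teo}\label{main}
Suppose that $g$ is proper. Let $\cM$ be an ind-$\bB'$-module that is
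$\tau$-associated with a Higgs bundle $\cN$, let $r$ be a rational number with
$0\leq r<\tau$, and let $q\geq0$. Then $\rR^q\fgg_*\uK(\cN)$ is a coherent
$\co_\fX[\frac1p]$-module. When it is given the Katz--Oda field, there is a
horizontal isomorphism of ind-$\bC^{(r)}$-modules
\[
\hs^*(\rR^q\fgg_*\uK(\cN))\otimes\bC^{(r)}\iso\rR^q\bT_*(\cM)\otimes\bC^{(r)}.
\]
\end{teo}

Indeed, the coherence was noted in \ref{adic}. For $r<t\leq\tau$, extend the
isomorphism of \ref{dolb} along $\bC'^{(\tau)}\to\bC'^{(t,r)}$. The result is
horizontal by \ref{higgs}(ii). In the limit we obtain a single Higgs ind-module
with two descriptions,
\[
\cE=\ind_t\cM\otimes\bC'^{(t,r)}\simeq\ind_t\hs'^*\cN\otimes\bC'^{(t,r)}.
\]
The complex $\uK(\cE)$ is a complex of ind-$\bT^*\bC^{(r)}$-modules, and we have
morphisms of Higgs ind-modules with coefficients in $\Omega'$
\begin{equation}\label{main-a}
\cM\otimes\bT^*\bC^{(r)}\longrightarrow\cE\longleftarrow\hs'^*\cN.
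\end{equation}

Consider the left arrow. Multiplication by $p$ is invertible on
$\cM\otimes\bC'^{(\tau)}$. It is then invertible on $\cM$, since tensoring with
$\bC'^{(\tau)}$ is exact and faithful. So $\cM$ is a filtered colimit of
ind-modules of the form $M_\mQ$, and \ref{dr} shows that
$\cM\otimes\bT^*\bC^{(r)}[0]\to\uK(\cE)$ is a quasi-isomorphism. With the
projection formula, this gives an isomorphism of ind-$\bC^{(r)}$-modules
\[
u\colon\rR^q\bT_*(\cM)\otimes\bC^{(r)}\iso\rR^q\bT_*\uK(\cE).
\]

The right arrow induces $\hs'^*\uK(\cN)\to\uK(\cE)$, hence a base change morphism
\[
\varphi\colon\hs^*(\rR^q\fgg_*\uK(\cN))\to\rR^q\bT_*\uK(\cE).
\]
Its $\bC^{(r)}$-linear extension is an isomorphism. To see this, filter both
complexes by their stupid truncations. By \ref{exact}, the linear extensions of
the base change morphisms form morphisms of long exact sequences. On the graded
pieces they are the isomorphisms \ref{proper} for $F=\cN\otimes\wedge^i\uO$, and
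the five lemma applies.

It remains to check that the linear extension of $u^{-1}\varphi$ is horizontal.
Give $\rR^q\bT_*\uK(\cE)$ the operator induced by $\kappa_\cE$. By the
functoriality of $\kappa$ for the right arrow of \eqref{main-a}, $\varphi$ carries
the Katz--Oda field to this operator. By its functoriality for the left arrow and
by \ref{higgs}(i), $u$ carries $\mathrm{id}\otimes\nabla$ to the same operator.
So $u^{-1}\varphi$ is a morphism of Higgs ind-modules, and we conclude by
\ref{higgs}(ii).

\medskip
Theorem \ref{intro-main} follows: take $r=\tau/2$, and identify $\cN$ with
$\cH'(\cM)$ by \ref{recover}.

\begin{cor}[\cite{ag2} 6.5.25]
Under the hypotheses of \ref{main}, suppose that $\rR^q\fgg_*\uK(\cN)$ is locally
projective of finite type. Then $\rR^q\bT_*(\cM)$ is a Dolbeault ind-$\bB$-module,
and $\cH(\rR^q\bT_*(\cM))$ is isomorphic to $\rR^q\fgg_*\uK(\cN)$ with its
Katz--Oda field.
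\end{cor}

This follows from \ref{main} and \ref{recover}.

\end{document}
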